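# A short proof of Neel's theorems on parabolicity and area growth of minimal surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neel proved parabolicity and quadratic area growth for minimal surfaces lying within a sub-logarithmic factor of the exterior of a cone. His proof couples Brownian motion to a Markov chain and counts upcrossings. We derive his theorems, including the one on rank 2 martingales, from one pointwise inequality, proved by completing a square. The inequality produces a proper universal superharmonic function. Parabolicity then follows by optional stopping, and area growth by one application of Green's identity.

## 1. Introduction

Write $x=(x_1,x_2,z)\in\mathbb R^3$ and $r=\sqrt{x_1^2+x_2^2}$. We use the terminology of [N].

A surface-with-boundary $M$ is *stochastically complete* if Brownian motion on $M$ does not explode before hitting $\partial M$. It is *parabolic* if Brownian motion from every interior point hits $\partial M$ almost surely. Equivalently, $\partial M\neq\emptyset$ and bounded harmonic functions are determined by their boundary values. It has *quadratic area growth* if $\operatorname{Area}(M\cap\{|x|\le\rho\})\le C\rho^2$ for large $\rho$.

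A *rank 2 martingale* is a solution of $dZ_t=\sigma_t\,dW_t$, run until a stopping time $\zeta\le\infty$ called its *lifetime*. Here $W$ is Brownian motion in $\mathbb R^3$, and $\sigma_t$ is a continuous adapted process of orthogonal projections onto 2-planes $P_t$. A function on a subset of $\mathbb R^3$ is *universal superharmonic* if its restriction to every minimal surface in that subset is superharmonic.

For $c>0$ let
$$f_1(r)=\frac{cr}{\sqrt{\log r\,\log\log r}},\qquad f_2(r)=\frac{cr}{\sqrt{\log r}\;\log\log r}.$$
For $i=1,2$ let $\Omega_i=\{r\ge e^L,\ |z|\le f_i(r)\}$, where $L$ is any integer such that $f_i$ is defined on $[e^L,\infty)$ (that is, $L\geq 2$) and
$$f_i(e^{m+1})^2<2e^{2m-2}\quad\text{for all integers } m\ge L+1. \tag{1}$$

**Theorem A** (Neel [N, Theorems 2, 3 and 4]).

1. *Every rank 2 martingale contained in $\Omega_1$ has almost surely finite lifetime.*
2. *Every stochastically complete minimal surface-with-boundary contained in $\Omega_1$ is parabolic.*
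3. *Every properly immersed minimal surface with compact boundary contained in $\Omega_2$ has quadratic area growth.*

Neel also normalizes the starting point and the behaviour on $\{r=e^L\}$. We do not need these normalizations.

### Previous work

Collin, Kusner, Meeks and Rosenberg [CKMR] proved parabolicity and quadratic area growth for properly immersed minimal surfaces with compact boundary lying between two catenoids. They used the inequality $|\Delta\log r|\le|\nabla z|^2/r^2$ to construct universal superharmonic functions, such as $\log r-z^2$ on $\{r\geq1\}$. That function is not bounded below on $\Omega_i$. Whether $\Omega_i$ carries a universal superharmonic function that is proper and bounded below was left open in [N].

Neel instead discretizes $\log r$ along the process, couples the resulting non-Markov walk to a birth–death chain, and proves that the chain is recurrent. For area growth he converts area to occupation time using a Green's function, splits paths into excursions, and compares expected numbers of upcrossings. This is the only earlier proof of Theorem A that I know.

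More recently, Colding and Minicozzi [CM1] proved Euclidean volume growth for proper stationary integral $n$-varifolds of height $O(r^\alpha)$, $\alpha<1$, in every dimension and codimension. In cones of small aperture $\varepsilon$ they obtained the growth exponent $n+O(\varepsilon^2)$, and showed that the order $\varepsilon^2$ is sharp [CM2]. These statements assume properness and do not give quadratic growth in $\Omega_2$.

### What is new

The new ingredient is a function $s$, close to $\log r$, whose level sets are the *dilates of the zero set* of $\log r-z^2$. It satisfies $\Delta s\le 40(z/r)^2|\nabla s|^2$ on every minimal surface in a fixed conical region. This treats all scales at once, so that a concave function of $s$ is universal superharmonic.

No discretization, coupling, Markov chain, occupation density or iteration over scales remains. Beyond calculus, the proof uses only Itô's formula with optional stopping, Green's identity and Sard's theorem. It also gives a more general statement.

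**Theorem B.** *Let $\delta:\mathbb R\to[0,\frac3{20}]$ be continuous and nonincreasing, and put*
$$D=\{r\ge2,\ z^2\le\delta(\log r)\,r^2\},\qquad \Phi(t)=\int_0^t\exp\Big(-40\int_0^a\delta\Big)\,da .$$

*(a) If $\Phi$ is unbounded, then $D$ carries a positive proper universal superharmonic function. Every rank 2 martingale in $D$ has almost surely finite lifetime, and every stochastically complete minimal surface-with-boundary in $D$ is parabolic.*

*(b) If $\int_0^\infty\delta<\infty$, then every properly immersed minimal surface with compact boundary that lies in $D$ outside a compact set has quadratic area growth.*

**Theorem B implies Theorem A.** For $\Omega_1$, take $\delta(t)=c^2/(t\log t)$ for $t\ge L$, and $\delta(t)=\delta(L)$ for $t\le L$. Condition (1) with $m=L+1$ says that $\delta(L+2)<2e^{-4}$. Since $L+2\le2L\le L^2$,
$$\delta(L)\le4\,\delta(L+2)<8e^{-4}<\tfrac3{20}.$$
We have $\Omega_1\subset D$. For $t\ge L$, $\Phi'(t)$ is a positive multiple of $(\log t)^{-40c^2}$, so $\Phi$ is unbounded and (a) applies.

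For $\Omega_2$, take $\delta(t)=c^2/(t\log^2t)$ for $t\ge t_0$, and $\delta(t)=\delta(t_0)$ for $t\le t_0$, where $t_0\ge L$ is so large that $\delta(t_0)\le\frac3{20}$. Then $\int_0^\infty\delta<\infty$, and $\Omega_2$ lies in $D$ outside a compact set. So (b) applies. $\square$

Sections 2–4 prove Theorem B. Section 5, which is not needed for the proof, shows how far universal superharmonic functions can reach.

## 2. The superharmonic function

For a 2-plane $P$ and a smooth function $F$, let $\nabla_PF(x)$ and $\Delta_PF(x)$ be the gradient and Laplacian at $x$ of the restriction of $F$ to $x+P$. Thus $\Delta_PF$ is the trace of $\operatorname{Hess}F$ over $P$, the usual product and chain rules hold, and
$$\Delta_Pz=0,\qquad\Delta_P|x|^2=4 .$$
On a minimal surface $M$ the mean curvature vanishes, so $\Delta_M(F|_M)=\Delta_PF$ with $P$ the tangent plane.

Let $K=\{r>0,\ z^2\le\frac3{20}r^2\}$. The map $y\mapsto ye^{-2y}$ has positive derivative for $y<\frac12$. Its value at $y=\frac14$ exceeds $\frac3{20}$, because $\sqrt e<\frac53$. Hence
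$$ye^{-2y}=\frac{z^2}{r^2},\qquad s=\log r-y$$
define smooth functions $y$ and $s$ on a neighbourhood of $K$, with $0\le y\le\frac14$ on $K$. They satisfy
$$y=z^2e^{-2s}. \tag{2}$$
On $K$ we have $1\le e^{2y}<\frac53$ and $r^2\le|x|^2\le\frac{23}{20}r^2$. Therefore
$$y\le\frac53\,\frac{z^2}{r^2},\qquad e^{2s}\le r^2\le|x|^2\le2e^{2s}. \tag{3}$$

**Lemma.** *At every point of $K$ and for every plane $P$,*
$$\Delta_Ps\le40\,\frac{z^2}{r^2}\,|\nabla_Ps|^2 .$$

*Proof.* We drop the subscript $P$. In the cylindrical frame $(e_r,e_\theta,e_z)$, the Hessian of $\log r$ is $r^{-2}\operatorname{diag}(-1,1,0)$. If $n$ is a unit normal to $P$, we obtain, as in [CKMR],
$$\Delta\log r=\frac{n_r^2-n_\theta^2}{r^2}\le\frac{1-n_z^2}{r^2}=\frac{|\nabla z|^2}{r^2}\le e^{-2s}|\nabla z|^2 .$$
Applying $\Delta$ to (2) gives
$$\Delta y=e^{-2s}\big(2|\nabla z|^2-8z\,\nabla z\cdot\nabla s+4z^2|\nabla s|^2\big)-2y\,\Delta s .$$
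Since $\Delta s=\Delta\log r-\Delta y$,
$$\begin{aligned}(1-2y)\,\Delta s&\le e^{-2s}\big(-|\nabla z|^2+8z\,\nabla z\cdot\nabla s-4z^2|\nabla s|^2\big)\\&=12y\,|\nabla s|^2-e^{-2s}\,|\nabla z-4z\nabla s|^2 .\end{aligned}$$
As $1-2y\ge\frac12$, we get $\Delta s\le24y|\nabla s|^2$. Now use (3). $\square$

On $D\subset K$ define
$$u=\Phi(s).$$
Then $u>0$, because $s\ge\log2-\frac14>0$. Since $s\le\log r$ and $\delta$ is nonincreasing, $z^2/r^2\le\delta(s)$ on $D$. Also $\Phi'>0$ and $\Phi''=-40\,\delta\,\Phi'$. So the Lemma gives, for every plane $P$,
$$\Delta_Pu=\Phi'(s)\big(\Delta_Ps-40\,\delta(s)\,|\nabla_Ps|^2\big)\le0\quad\text{on } D. \tag{4}$$
Thus $u$ is universal superharmonic. By (3), it is proper if $\Phi$ is unbounded.

## 3. Parabolicity: proof of Theorem B(a)

What remains is the classical Lyapunov function argument (see [G]). Let $Z$ be a rank 2 martingale in $D$. By conditioning on the events $\{|Z_0|\le k\}$, we may assume that $|Z_0|\le k$ for some $k$. For $R>k$ put $\tau=\zeta\wedge\inf\{t:|Z_t|=R\}$. Up to time $\tau$ the process stays in a compact subset of $D$. So for $F$ smooth near $D$, Itô's formula gives
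$$\mathbb E\,F(Z_{t\wedge\tau})=\mathbb E\,F(Z_0)+\frac12\,\mathbb E\int_0^{t\wedge\tau}\Delta_{P_a}F(Z_a)\,da. \tag{5}$$

Taking $F=|x|^2$ gives $2\,\mathbb E(t\wedge\tau)\le R^2$ for all $t$, so $\tau<\infty$ almost surely. Taking $F=u$, using (4) and letting $t\to\infty$ gives $\mathbb E\,u(Z_\tau)\le\mathbb E\,u(Z_0)$. On the event $\{\zeta=\infty\}$ we have $|Z_\tau|=R$. Hence, by (3) and the positivity of $u$,
$$\mathbb P(\zeta=\infty)\;\Phi\big(\log(R/\sqrt2)\big)\le\mathbb E\,u(Z_0).$$
Letting $R\to\infty$ gives $\mathbb P(\zeta=\infty)=0$.

Now let $M$ be a stochastically complete minimal surface-with-boundary in $D$. Let $Z$ be the image in $\mathbb R^3$ of Brownian motion on $M$ started at any interior point, and let $\zeta\le\infty$ be the hitting time of $\partial M$. By stochastic completeness, $Z$ is defined up to time $\zeta$. Itô's formula on $M$ gives (5) with $P_a$ the tangent plane. So again $\zeta<\infty$ almost surely. In particular $\partial M\ne\emptyset$, and $M$ is parabolic. $\square$

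## 4. Area growth: proof of Theorem B(b)

Put $b=\exp(-40\int_0^\infty\delta)>0$, so that $b\le\Phi'\le1$ on $[0,\infty)$. Cutting the surface along a large regular level of $|x|$ removes only finite area. We may therefore assume that $M\subset D$ and that $\partial M$ is smooth and compact.

Let $t\ge1$ be a regular value of $s|_M$ with $s<t$ on $\partial M$. By properness and (3), $M_t=M\cap\{s\le t\}$ is compact, and the functions
$$\varphi=\Phi(t)-u,\qquad\psi=2e^{2t}-|x|^2$$
are nonnegative on $M_t$. We have $\Delta_M\varphi\ge0$ by (4), and $\Delta_M\psi=-4$. With $\nu$ the outward conormal, Green's identity gives
$$4\int_{M_t}\varphi\le\int_{M_t}(\psi\,\Delta_M\varphi-\varphi\,\Delta_M\psi)=\int_{\partial M_t}(\psi\,\partial_\nu\varphi-\varphi\,\partial_\nu\psi).$$

On $\{s=t\}$ we have $\varphi=0$ and $\partial_\nu\varphi\le0$, so this part of the boundary contributes at most $0$. On the fixed compact set $\partial M$, the derivatives $\partial_\nu\varphi$ and $\partial_\nu\psi$ do not depend on $t$, while $0\le\psi\le2e^{2t}$ and $0\le\varphi\le t$. So the right side is at most $Ce^{2t}$, with $C$ independent of $t$.

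Where $|x|\le e^{t-1}$ we have $s\le t-1$, and hence $\varphi\ge b$. Therefore
$$4b\,\operatorname{Area}\big(M\cap\{|x|\le e^{t-1}\}\big)\le Ce^{2t}.$$
Given a large $\rho$, Sard's theorem provides a regular value $t\in[\log\rho+1,\log\rho+2]$. This gives
$$\operatorname{Area}(M\cap\{|x|\le\rho\})\le\frac{Ce^4}{4b}\,\rho^2. \qquad\square$$

This completes the proofs of Theorems A and B.

## 5. Complement: the limit of the method

Theorem B(a), with $\delta(t)=c^2/\max(t,1)$, applies to $\{r\ge e,\ |z|\le cr/\sqrt{\log r}\}$ whenever $c^2\le\frac1{40}$. Outside a compact set, this region contains each of Neel's regions. Its order of growth is optimal for the existence of our function.

**Proposition.** *Let $f(r)=cr/\sqrt{\log r}$ with $c>1$, and let $r_0\ge e$. No $C^2$ universal superharmonic function on $\{r\ge r_0,\ |z|\le f(r)\}$ tends to $+\infty$ at infinity.*

*Proof.* Suppose $w$ is such a function. Averaging over rotations about the $z$-axis and the reflection $z\mapsto-z$, we may assume that $w=w(r,z)$ is even in $z$. Planes are minimal, so $\Delta_Pw\le0$ for all $P$. For the plane spanned by $e_\theta$ and a unit vector $\xi\perp e_\theta$, this reads
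$$\frac{w_r}{r}+\operatorname{Hess}w(\xi,\xi)\le0. \tag{6}$$

Both $f$ and $rf'=f\cdot\big(1-\frac1{2\log r}\big)$ are positive and increasing for $r\ge e$. In particular, outward horizontal rays stay in the region. Taking $\xi=e_r$ shows that $rw_r$ is nonincreasing along each such ray. Since $w\to+\infty$, this forces $w_r\ge0$. Taking $\xi=e_z$ then gives $w_{zz}\le0$, so $w_z\le0$ for $z\ge0$.

Let $v(r)=w(r,f(r))$. Taking $\xi$ parallel to $e_r+f'e_z$ in (6) gives
$$v''+\frac{1+f'^2}{r}\,v'\le\Big(f''+\frac{(1+f'^2)f'}{r}\Big)w_z\le0 .$$
So $rv'\exp\big(\int_{r_0}^rf'(a)^2\,da/a\big)$ is nonincreasing. Since $f'^2=c^2/\log r+O((\log r)^{-2})$, it follows that $v'\le C\,r^{-1}(\log r)^{-c^2}$. This bound is integrable, so $v$ is bounded above, a contradiction. $\square$

Every region $\{|z|\le ar\}$ with $a>0$ contains the region of the Proposition once $r_0$ is large. Hence no $C^2$ universal superharmonic function on the exterior of a cone is both proper and bounded below. For $C^2$ functions, this answers negatively the question of Meeks recorded in [N, §1]. It does not decide whether minimal surfaces in the exterior of a cone are parabolic.
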